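\documentclass[onecolumn,11pt,pre,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}
\newcommand{\refsec}[1]{Sec.~\ref{#1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\title{Exact Fringe Visibilities for Double-Slit Experiments with Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-integrated pattern of a wave packet leaking out of a billiard through two narrow slits is derived from the wave equation. It differs at leading order from the accepted formula, because each mode is weighted by its own lifetime. For a lossless chaotic billiard described by the random-wave model, the mean pattern has no fringes at any slit distance $d$. Fringes emitted at early times are canceled exactly by fringes of opposite contrast emitted later, and absorption restores them. A random-matrix formula covers slits of arbitrary transmission. For a large rectangle the visibility is obtained without statistical assumptions, for all initial positions and directions. With slits in generic position and no losses, a wide packet of wave vector $\bm{k}$, $kd\gg1$, yields $\cos(k_xd)/(1+|\sin k_xd|)$. A small isotropic source on the bisector of the slits yields $1-2/\pi$, although the setup has no symmetry.
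\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Ever since Young's work on light \cite{Young}, the contrast of the fringes behind two slits has served as a measure of the coherence of the wave that illuminates them. When the slits are cut into the wall of a cavity, this contrast becomes a probe of the wave dynamics inside.

Casati and Prosen \cite{Casati} simulated the escape of a wave packet from such a cavity. The time-integrated intensity showed fringes for a regular billiard and almost none for a chaotic one. For narrow slits they expressed the visibility as a correlation function of the eigenfunctions at the two slits, and for chaotic billiards they identified it with $J_0(kd)$, where $k$ is the wave number and $d$ the slit distance. Jacquod \cite{Jacquod} treated openings with many channels semiclassically. He found that the interference term of a chaotic cavity vanishes on average and estimated its fluctuations, while the regular case was discussed qualitatively. Water waves \cite{Tang} and stationary scattering \cite{Levnajic} were studied as well.

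In the microwave experiments of Bittner \emph{et al.} \cite{Bittner} the visibility depended sensitively on the initial position and direction of the packet. These authors asked why a rectangle gives pronounced fringes only for certain directions, and they concluded that an omnidirectional source gives time-averaged fringes only in a fully symmetric setup. Fonte and Zerbo \cite{Fonte} showed that a symmetric state in a symmetric billiard has full visibility for any dynamics. Without symmetry their simulations gave contrasts ranging from $0$ to $91\%$, which they explained qualitatively. To our knowledge, the formulas of Ref.~\cite{Casati} have remained the only quantitative predictions for narrow slits.

The present work shows that these formulas do not describe the complete escape, however narrow the slits are, and replaces them by exact ones. They omit the depletion of the modes, which cannot be neglected when the intensity is collected until the cavity is empty. Including it turns the approximate disappearance of the fringes for chaotic billiards into an identity, and it changes the visibility for the rectangle by an amount of order one.

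Section~\ref{model} defines the model. In \refsec{pattern} the pattern for narrow slits is derived from the boundary value problem. Chaotic billiards and the temporal evolution of their fringes are the subject of \refsec{chaos}, the only section that uses statistical hypotheses. The dependence on the position and direction of the packet is determined in \refsec{packets}.

\section{\label{model}Model}

\subsection{Billiards}

The billiard $\Omega$ is a bounded Lipschitz domain of area $A$ in the half-plane $y>0$. One of its sides lies on the line $y=0$, which is a thin wall separating it from the free half-plane $y<0$. Two slits of widths $s_1$ and $s_2$ are centered at interior points $x_{1,2}=x_c\pm d/2$ of this side. The wave function vanishes on all walls and obeys
\begin{equation}
i\partial_t\psi=-\Delta\psi-\tfrac{i}{2}\gamma\,\mathbf{1}_\Omega\,\psi ,
\end{equation}
where $\gamma\ge0$ is the absorption rate inside the billiard. The initial state $\psi_0$ is normalized and supported in $\Omega$. The corresponding stationary equation also describes a flat microwave cavity radiating between parallel plates.

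The closed billiard has eigenvalues $E_n=k_n^2$ and real normalized eigenfunctions $\phi_n$. We write
\begin{equation}
c_n=\langle\phi_n,\psi_0\rangle,\qquad u_n(x)=\partial_y\phi_n(x,0).
\end{equation}
We assume that each excited eigenvalue is simple and that its $u_n$ does not vanish at both $x_1$ and $x_2$.

\subsection{Observables}

Let $\Psi_E=i\int_0^\infty e^{i(E+i0)t}\psi(t)\,dt$. This is the outgoing solution of $(-\Delta-E-\frac{i}{2}\gamma\mathbf{1}_\Omega)\Psi_E=\psi_0$. Denote its values on $y=0$ by $f(x)$, and let $\hat f(p)=\int f e^{-ipx}dx$ and $E=k^2$. Outside the billiard,
\begin{equation}
\Psi_E=\int\frac{dp}{2\pi}\,\hat f(p)\,e^{ipx-i\sqrt{k^2-p^2}\,y}.
\label{outside}
\end{equation}
The component $p=k\sin\vartheta$ reaches a distant screen at the angle $\vartheta\in(-\pi/2,\pi/2)$ from the normal of the wall. By Parseval's theorem, the time-integrated current per unit angle is
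\begin{equation}
I(\vartheta)=\int_0^\infty|F(E,\vartheta)|^2dE,\qquad
F=\frac{k\cos\vartheta}{\sqrt2\,\pi}\,\hat f(k\sin\vartheta).
\end{equation}
Green's identity gives the flux balance
\begin{equation}
\frac1\pi\im\langle\psi_0,\Psi_E\rangle
=\frac{\gamma}{2\pi}\|\Psi_E\|_\Omega^2+\int|F|^2d\vartheta .
\label{balance}
\end{equation}
Its integral over $E$ is the probability of absorption or escape and is at most $\|\psi_0\|^2$. In particular, the linear map $\psi_0\mapsto F$ has norm at most one.

\section{\label{pattern}Patterns of the intensity on the screen}

Let $b_j=\pi s_j^2/16$, and define
\begin{equation}
\bm{w}_n=\begin{pmatrix}b_1u_n(x_1)\\ b_2u_n(x_2)\end{pmatrix},\qquad
C=\begin{pmatrix}1&\mu\\ \mu&1\end{pmatrix},\qquad
\Gamma_n=\tfrac12k_n^2\,\bm{w}_n^TC(k_n)\bm{w}_n ,
\label{defs}
\end{equation}
where
\begin{equation}
\mu(k)=\frac2\pi\int_{-\pi/2}^{\pi/2}\cos^2\vartheta\,\cos(kd\sin\vartheta)\,d\vartheta=\frac{2J_1(kd)}{kd}.
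\label{mu}
\end{equation}
Since $|\mu|<1$, the matrix $C$ is positive definite. Let $s=\max(s_1,s_2)$ tend to zero with $s_1/s_2$ and $\gamma/s^4\ge0$ fixed. We show that the pattern converges in $L^1(d\vartheta)$ to
\begin{equation}
I(\vartheta)=\frac{\cos^2\vartheta}{\pi}\sum_n|c_n|^2\,
\frac{k_n^2\,\big|\sum_jw_{nj}\,e^{-ik_nx_j\sin\vartheta}\big|^2}{\Gamma_n+\gamma}.
\label{main}
\end{equation}
The right-hand side does not depend on $s$. The dipole strength $b_j$ of a slit goes back to Rayleigh \cite{Rayleigh}, and the ratio of a partial to a total width is the familiar branching ratio of an isolated resonance. For the asymptotics of individual resonances of cavities with small openings see Ref.~\cite{Gadylshin}.

We first take $\psi_0=\phi_n$. Let $E$ lie in a fixed small interval $\mathcal{J}_n$ around $E_n$ whose closure contains no other eigenvalue, and put $z=E+i\gamma/2$. Inside the billiard $\Psi_E=\phi_n/(E_n-z)+\Phi$, where $(\Delta+z)\Phi=0$ and $\Phi$ has the boundary values $f$. Green's identity yields $\langle\phi_n,\Phi\rangle=\langle u_n,f\rangle/(E_n-z)$, the last product being taken over the slits. Hence
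\begin{equation}
\Psi_E=M\phi_n+\mathcal{P}f,\qquad M=\frac{1+\langle u_n,f\rangle}{E_n-z},
\end{equation}
where $\mathcal{P}f$ is the part of $\Phi$ orthogonal to $\phi_n$. The operator $\mathcal{P}$ has no pole at $E_n$. By elliptic regularity at the straight wall, it is uniformly bounded from $L^2$ of the slits to $L^2(\Omega)$.

Continuity of $\partial_y\Psi_E$ across the slits reads $\Lambda f=Mu_n$. Here $\Lambda f=\Lambda_{\rm out}f-\partial_y\mathcal{P}f|_{y=0}$, and by \refeq{outside} $\Lambda_{\rm out}$ multiplies $\hat f$ by $-i\sqrt{k^2-p^2}$. The exact solution is therefore
\begin{equation}
f=Mv,\qquad v=\Lambda^{-1}u_n,\qquad
M=\frac{1}{E_n-z-\Sigma},\qquad \Sigma=\langle u_n,v\rangle .
\label{exact}
\end{equation}

Next we estimate $v$. Let $\Lambda_0$ multiply $\hat f$ by $|p|$. At a distance $x>0$ the kernels of $\Lambda_{\rm out}$ and $\Lambda_0$ are
\begin{equation}
-\frac{ik}{2x}H_1^{(1)}(kx)\qquad\text{and}\qquad-\frac{1}{\pi x^2},
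\label{kernel}
\end{equation}
and the two operators differ by an integral operator with a logarithmic singularity. Near the slits, the Green function of the billiard with its pole removed differs from that of the half-plane by a smooth function, as one sees by odd reflection in the wall. Thus $\Lambda=2\Lambda_0+K$, where $K$ and $\partial_EK$ are bounded on $L^2$ of the slits, uniformly in $s$ and in $E\in\mathcal{J}_n$.

A function $f$ supported on the slits satisfies $|\hat f|^2\le2s\|f\|^2$. At most half of its squared norm comes from $|p|<\pi/(4s)$, so that $\langle f,\Lambda_0f\rangle\ge\pi\|f\|^2/(8s)$. For small $s$ the operator $\Lambda$ is therefore invertible, with $\|\Lambda^{-1}\|=O(s)$. Because $\Lambda_0\sqrt{a^2-x^2}=1$ for $|x|<a$, we compare $v$ with the function $v_0$ that equals
\begin{equation}
\tfrac12u_n(x_j)\sqrt{s_j^2/4-(x-x_j)^2}
\end{equation}
on slit $j$. Its norm is $O(s^{3/2})$, and its integral over that slit is $w_{nj}$. The residual $\Lambda v_0-u_n$ consists of three terms: $Kv_0$, the difference $u_n(x_j)-u_n(x)=O(s)$, and the action of $2\Lambda_0$ from one slit on the other, which is $O(s^2)$ pointwise. Each has norm $O(s^{3/2})$. It follows that $\|v-v_0\|=O(s^{5/2})$ and, by the Cauchy-Schwarz inequality,
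\begin{equation}
\hat v(p)=\sum_jw_{nj}e^{-ipx_j}+O(s^3),\qquad |p|\le k .
\label{dipoles}
\end{equation}
Moreover, $\|u_n\|=O(s^{1/2})$ on the slits. This gives $\Sigma=O(s^2)$ and $\partial_E\Sigma=-\langle u_n,\Lambda^{-1}(\partial_EK)\Lambda^{-1}u_n\rangle=O(s^3)$.

We now integrate over the energy. Inserting \refeq{dipoles} and $\|\Psi_E\|_\Omega^2=|M|^2[1+O(s^3)]$ into \refeq{balance} yields
\begin{equation}
\frac{\im M}{|M|^2}=\frac{\gamma+\Gamma(E)}{2}\,[1+O(s)],
\label{width}
\end{equation}
where $\Gamma(E)=\frac12k^2\bm{w}_n^TC(k)\bm{w}_n$. The function $[\gamma+\Gamma(E)]/s^4$ is continuous, positive and independent of $s$. In the variable $(E+\re\Sigma-E_n)/s^4$, whose derivative is $s^{-4}[1+O(s^3)]$, the density $\pi^{-1}\im M\,dE$ therefore tends to a normalized Lorentzian and is dominated by a fixed multiple of it. Consequently it concentrates at $E_n$, and its integral over $\mathcal{J}_n$ tends to one. Since its integral over all energies is at most one, \refeq{balance} shows that the emission outside $\mathcal{J}_n$ tends to zero. Inside $\mathcal{J}_n$,
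\begin{equation}
|F|^2=\frac{\im M}{\pi}\;
\frac{k^2\cos^2\vartheta\,|\hat v(k\sin\vartheta)|^2}{\pi[\gamma+\Gamma(E)]}\,[1+O(s)],
\end{equation}
and integration gives the $n$th term of \refeq{main}.

For a finite superposition the amplitudes $F$ of different modes concentrate in disjoint intervals, so that the cross terms vanish in the limit. A general $\psi_0$ is approximated by finite superpositions. The error is small uniformly in $s$, because the map $\psi_0\mapsto F$ has norm at most one. This completes the proof of \refeq{main}.

For equal slits, $b_1=b_2=b$, we introduce $u_\pm=[u_n(x_1)\pm u_n(x_2)]/\sqrt2$. Equation~(\ref{main}) becomes
\begin{gather}
I(\vartheta)=\frac2\pi\cos^2\vartheta\sum_n|c_n|^2\sum_\pm W_{n\pm}\,[1\pm\cos(k_nd\sin\vartheta)],
\label{equal}\\
W_{n\pm}=\frac{u_\pm^2}{(1+\mu)u_+^2+(1-\mu)u_-^2+2\gamma/(k_nb)^2}.
\label{W}
\end{gather}
We define the visibility as the ratio of the interference term to the incoherent term at $\vartheta=0$,
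\begin{equation}
V=\frac{\rho_+-\rho_-}{\rho_++\rho_-},\qquad \rho_\pm=\sum_n|c_n|^2W_{n\pm}.
\label{V}
\end{equation}
For a narrow band of wave numbers $I\propto\cos^2\vartheta\,[1+V\cos(kd\sin\vartheta)]$, and $V<0$ means a dark central fringe. The contrast $(I_{\max}-I_{\min})/I_{\max}$ of Refs.~\cite{Bittner,Fonte} corresponds to $2|V|/(1+|V|)$.

The expression $V\propto\sum_n|c_n|^2u_n(x_1)u_n(x_2)$ of Ref.~\cite{Casati} is recovered for a narrow band if $\gamma\gg\Gamma_n$, that is, if almost nothing escapes. For $\gamma=0$ the denominator in \refeq{W} fluctuates from mode to mode as strongly as the numerator.

\section{\label{chaos}Chaotic billiards and the temporal evolution of the fringes}

\subsection{Cancellation of the fringes}

We adopt Berry's random-wave model \cite{Berry77}, which is a conjecture for individual billiards and also underlies the prediction $J_0(kd)$. Near a straight wall it states that $\phi_n$ is a real centered Gaussian field with covariance $[J_0(k|\bm{r}-\bm{r}'|)-J_0(k|\bm{r}-\bar{\bm{r}}'|)]/A$, where $\bar{\bm{r}}'$ is the mirror image of $\bm{r}'$ in the wall \cite{Berry02,Urbina}. Differentiation with respect to $y$ and $y'$ shows that $(u_n(x_1),u_n(x_2))$ has the covariance matrix $(k^2/A)\,C$. The same matrix $C$ thus governs the correlations inside and the radiation outside. We also take this vector to be independent of the weights $|c_n|^2$, as is appropriate for a packet launched far from the slits in a billiard without symmetry. Brackets $\langle\cdots\rangle$ denote the ensemble average.

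We need the Poisson kernel in the form
\begin{equation}
\frac{1}{a_+^2\sin^2\varphi+a_-^2\cos^2\varphi}
=\frac{1}{a_+a_-}\sum_{j=-\infty}^\infty\zeta^{|j|}e^{2ij\varphi},\qquad
\zeta=\frac{a_+-a_-}{a_++a_-},
\label{poisson}
\end{equation}
for $a_\pm>0$. It implies
\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\frac{a_+^2\sin^2\varphi}{a_+^2\sin^2\varphi+a_-^2\cos^2\varphi}=\frac{a_+}{a_++a_-}.
\label{sqrt}
\end{equation}
Let $\bm{\omega}$ be a centered Gaussian vector in the plane with covariance $N^2$, where $N$ is positive definite. Using polar coordinates for $N^{-1}\bm{\omega}$ in the eigenbasis of $N$, we find from \refeq{sqrt} that
\begin{equation}
\left\langle\bm{\omega}\bm{\omega}^T/|\bm{\omega}|^2\right\rangle=N/\tr N .
\label{sign}
\end{equation}
This average is known in statistics \cite{Duerre}, and it is an instance of the width-fluctuation correction of nuclear physics \cite{Lane}.

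Now let $B=\mathrm{diag}(b_1,b_2)$. The covariance of $\bm{w}_n$ is proportional to $BCB$. That of $\bm{\omega}=C^{1/2}\bm{w}_n$ is therefore proportional to $N^2$ with $N=C^{1/2}BC^{1/2}$. Multiplying \refeq{sign} by $C^{-1/2}$ from both sides gives
\begin{equation}
\left\langle\frac{\bm{w}_n\bm{w}_n^T}{\bm{w}_n^TC\bm{w}_n}\right\rangle=\frac{B}{b_1+b_2}.
\end{equation}
This matrix is diagonal and does not contain $\mu$. For $\gamma=0$ we thus obtain from \refeq{main}
\begin{equation}
\langle I(\vartheta)\rangle=\frac2\pi\cos^2\vartheta .
\label{cancel}
\end{equation}
The mean double-slit pattern is exactly the pattern of a single slit, for every slit distance, every ratio of the slit widths and every spectrum of the packet. For $d$ equal to half a wavelength, for instance, the visibility is zero, whereas $J_0(kd)=-0.30$ and $\mu=0.18$.

The result also describes a single billiard when many independent modes are excited. For equal slits, $(1+\mu)W_{n+}$ is distributed like the integrand of \refeq{sqrt} with $a_\pm=1\pm\mu$. Differentiating that equation with respect to $a_-$ shows that its variance is $a_+a_-/[2(a_++a_-)^2]=(1-\mu^2)/8$. Since $(1+\mu)W_{n+}+(1-\mu)W_{n-}=1$,
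\begin{equation}
\left\langle(\rho_+-\rho_-)^2\right\rangle=\sum_n\frac{|c_n|^4}{2[1-\mu(k_n)^2]}.
\label{variance}
\end{equation}

\subsection{Temporal evolution and absorption}

To see how the cancellation comes about, consider equal slits and a narrow band of wave numbers. We write $1/(\Gamma_n+\gamma)=\int_0^\infty e^{-(\Gamma_n+\gamma)t}dt$ in \refeq{main}, so that $t$ is the time of emission from mode $n$. The variables $u_\pm$ are independent, with variances $(1\pm\mu)k^2/A$. The Gaussian integrals give
\begin{equation}
\left\langle u_\pm^2e^{-\Gamma_nt}\right\rangle=\frac{k^2}{A}\,[(1\pm\mu)+(1\mp\mu)\tau]\,h(\tau),\qquad
h(\tau)=\Big[1+2\,\frac{1+\mu^2}{1-\mu^2}\,\tau+\tau^2\Big]^{-3/2},
\end{equation}
with $\tau=t/t_*$ and $t_*=A/[(1-\mu^2)k^4b^2]$. The mean pattern emitted at time $t$ thus has the visibility
\begin{equation}
V(t)=\mu\,\frac{t_*-t}{t_*+t}.
\label{Vt}
\end{equation}
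The contrast reverses at $t_*$. Modes whose signs at the two slits follow the correlation $\mu$ are more frequent, but they also radiate faster, and the modes of the opposite type are left behind.

The visibility of the mean integrated pattern is
\begin{equation}
V=\mu\,\frac{\int_0^\infty(1-\tau)\,h(\tau)\,e^{-\gamma t_*\tau}d\tau}
{\int_0^\infty(1+\tau)\,h(\tau)\,e^{-\gamma t_*\tau}d\tau}.
\label{Vgamma}
\end{equation}
The substitution $\tau\to1/\tau$ turns $h\,d\tau$ into $\tau h\,d\tau$. For $\gamma=0$ the fringes emitted around $t$ are therefore canceled by those emitted around $t_*^2/t$. In general $V/\mu$ is the mean of the decreasing function $(1-\tau)/(1+\tau)$ with the weight $(1+\tau)he^{-\gamma t_*\tau}$. Its derivative with respect to $\gamma t_*$ is minus the covariance of this function with $\tau$, which is positive. Hence $V/\mu$ increases strictly from $0$ to $1$ as $\gamma$ grows from $0$ to $\infty$.

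\subsection{Slits of finite transmission}

For wider slits the resonances overlap and \refeq{main} no longer applies. The lossless case can still be solved within random-matrix theory, if each of two equal slits is modeled as a point dipole of arbitrary strength. There are then two channels, even and odd. By \refeq{kernel}, $\Lambda_{\rm out}$ acts on them as the numbers
\begin{equation}
\Lambda_\pm=\tfrac14k^2\,[\kappa\pm\nu-i(1\pm\mu)],\qquad \nu=\frac{2Y_1(kd)}{kd}.
\end{equation}
The real parameter $\kappa$ characterizes one slit, with $\kappa\simeq2/(bk^2)$ if it is narrow. The transmission coefficients of the wall between two half-planes are $T_\pm=(\im\Lambda_\pm)^2/|\Lambda_\pm|^2$. If $P_\pm$ are the mean probabilities of escape into the two channels, then $\langle\rho_\pm\rangle=P_\pm/(1\pm\mu)$. With $r_\pm=\sqrt{1-T_\pm}$ we show that
\begin{equation}
P_+=1-P_-=\frac14\int_{-1}^1dx\left[1+\frac{T_--T_+}{T_+}\;\frac{1-x^2}{1+r_-^2-2r_-x}\right]^{-1/2}.
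\label{branch}
\end{equation}

As usual, the wall is treated as a barrier in front of an ideally coupled cavity with a $2\times2$ scattering matrix $S$ \cite{Brouwer,Grabsch}. This matrix belongs to the circular orthogonal ensemble. The matrix $-iS^{-1/2}(\partial_ES)S^{-1/2}$ is independent of $S$ and has an orthogonally invariant distribution \cite{BFB}. At fixed $S$, the mean of the time-delay matrix $Q=-iS^\dagger\partial_ES$ is thus a constant multiple of the unit matrix.

By reciprocity, the amplitude for escape into a channel is the overlap of $\psi_0^*$ with the scattering state incident in that channel. For an initial state uncorrelated with the slits, the mean squared overlap is proportional to the squared norm of this state inside the cavity. The latter is $\bm{\alpha}_\pm^\dagger Q\bm{\alpha}_\pm$ \cite{Smith}, where
\begin{equation}
\bm{\alpha}_\pm=\sqrt{T_\pm}\,(1-rS)^{-1}\bm{e}_\pm,\qquad r=\mathrm{diag}(r_+,r_-),
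\end{equation}
is the wave behind the barrier and $\bm{e}_\pm$ are the channel unit vectors. Therefore $P_\pm\propto\langle|\bm{\alpha}_\pm|^2\rangle$. Unitarity gives $|\bm{\alpha}_+|^2+|\bm{\alpha}_-|^2=2\,\re\tr(1-rS)^{-1}-2$. This has mean $2$, because the overall phase of $S$ is uniform. Thus $P_+=\frac12\langle|\bm{\alpha}_+|^2\rangle$.

For two channels one has $S_{--}=n_1+in_2$ and $|S_{+-}|=|n_3|$, with $\bm{n}$ uniform on the unit sphere, and $\det S$ is an independent uniform phase \cite{Beenakker}. With $D=1+r_-^2-2r_-n_1$,
\begin{equation}
|\bm{\alpha}_+|^2=\frac{T_+D}{\big|1-r_-S_{--}-r_+(S_{--}^*-r_-)\det S\big|^2}.
\end{equation}
The average over $\det S$ replaces the denominator by
\begin{equation}
|1-r_-S_{--}|^2-r_+^2|S_{--}-r_-|^2=T_+D+(T_--T_+)n_3^2 .
\end{equation}
Setting $n_1=x$ and $n_3=\sqrt{1-x^2}\cos\varphi$, and averaging over $\varphi$ with \refeq{poisson}, we arrive at \refeq{branch}.

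For large $\kappa$ the last fraction in \refeq{branch} may be replaced by $(1+x)/2$, with an error $O(\kappa^{-2})$ in the integral. This gives $P_+/P_-\simeq\sqrt{T_+/T_-}$ and
\begin{equation}
V=-\nu/\kappa+O(\kappa^{-2}).
\end{equation}
The cancellation (\ref{cancel}) is thus recovered by an independent route, together with its leading correction. In summary:
\begin{itemize}
\item Without absorption, the mean pattern of a chaotic billiard with narrow slits has no fringes, whatever the slit distance.
\item Absorption removes the late part of the emission and thereby creates fringes, with a visibility approaching $2J_1(kd)/(kd)$.
\item Remnants of fringes in a lossless billiard arise from the finite number of excited modes, \refeq{variance}, and from the finite transmission of the slits, \refeq{branch}.
\end{itemize}

\section{\label{packets}Directional wave packets}

From here on the slits are equal, and no statistical assumption is made.

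\subsection{Symmetric billiards}

Suppose that the billiard is symmetric about the bisector $x=x_c$ of the slits and that $\gamma=0$. Each mode is even or odd, so that either $u_-$ or $u_+$ vanishes. The two classes carry the weights $(1\pm\Pi)/2$, where
\begin{equation}
\Pi=\int\psi_0^*(x,y)\,\psi_0(2x_c-x,y)\,dx\,dy .
\end{equation}
For a narrow band, \refeq{W} gives $\rho_\pm=(1\pm\Pi)/[2(1\pm\mu)]$, and hence
\begin{equation}
V=\frac{\Pi-\mu}{1-\mu\Pi},
\label{parity}
\end{equation}
for regular and chaotic dynamics alike. The case $\Pi=1$ is that of Ref.~\cite{Fonte}. If $kd\gg1$ for all excited modes, then $V\simeq\Pi$ for any bandwidth.

A Gaussian packet $\exp(-|\bm{r}-\bm{r}_0|^2/2\sigma^2+i\bm{k}\cdot\bm{r})$ has $\Pi=\exp[-(x_0-x_c)^2/\sigma^2-k_x^2\sigma^2]$, which decays monotonically as the packet is tilted. In Ref.~\cite{Bittner} the Gaussian was sampled on a centered array with five columns of spacing $\ell$. For identical, nonoverlapping, symmetric emitters and $k_x=k\cos\alpha$,
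\begin{equation}
\Pi=\frac{\sum_{j=-2}^2e^{-j^2\ell^2/\sigma^2}\cos(2jk\ell\cos\alpha)}{\sum_{j=-2}^2e^{-j^2\ell^2/\sigma^2}} .
\end{equation}
This returns to one at $k_x\ell=\pi$, where the array is symmetric again.

Such a revival may explain the nonmonotonic angular dependence in that experiment, where $\ell=7.5$~mm and $\sigma=30$~mm. For a carrier at the upper band edge, 20~GHz, the angles $\alpha=270^\circ$, $51^\circ$ and $22^\circ$ give $\Pi=1$, $-0.08$ and $0.82$. The corresponding contrasts are $100\%$, $16\%$ and $90\%$, and the measured ones were about $100\%$, $40\%$ and $80\%$. The comparison is only indicative. The carrier is not stated in Ref.~\cite{Bittner}, and at 18~GHz the last value of $\Pi$ would be $0.27$.

\subsection{Rectangle with arbitrary slit position}

Let $\Omega=(0,L_x)\times(0,L_y)$. We take $L_x^2/L_y^2$ and $d/L_x$ irrational, which ensures the assumptions of \refsec{model}. The initial state is $\psi_0=g(x-x_0,y-y_0)$, where $g$ is any normalized function of compact support. After the limit of \refsec{pattern} we let $L_x,L_y\to\infty$. We keep fixed $g$, $d$, the absorption parameter $\eta=\gamma A/(4b^2)$, and the ratios
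\begin{equation}
\xi_c=x_c/L_x,\qquad \xi_0=x_0/L_x,\qquad y_0/L_y ,
\end{equation}
all three in $(0,1)$. Displacements of the packet on the scale of the wavelength are included in $g$.

The modes are $2A^{-1/2}\sin(px)\sin(qy)$, with $p=\pi m/L_x$ and $q=\pi n/L_y$. With $\varphi=px_c=\pi m\xi_c$ and $\delta=pd/2$, one has $u_+^2=(8q^2/A)\sin^2\varphi\cos^2\delta$ and $u_-^2=(8q^2/A)\cos^2\varphi\sin^2\delta$. Equation~(\ref{W}) becomes
\begin{gather}
W_+=\frac{\cos^2\delta\,\sin^2\varphi}{a_+^2\sin^2\varphi+a_-^2\cos^2\varphi},\qquad
W_-=\frac{\sin^2\delta\,\cos^2\varphi}{a_+^2\sin^2\varphi+a_-^2\cos^2\varphi},\\
a_+^2=(1+\mu)\cos^2\delta+\frac{\eta}{k^2q^2},\qquad
a_-^2=(1-\mu)\sin^2\delta+\frac{\eta}{k^2q^2},
\end{gather}
where $k^2=p^2+q^2$. The packet enters through $\hat g(p,q)=\int g\,e^{-ipx-iqy}dx\,dy$, in the combinations
\begin{equation}
G_0=\frac{|\hat g(p,q)|^2}{4\pi^2},\qquad
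G_1=\frac{\re[\hat g(p,q)\,\hat g(-p,q)^*]}{4\pi^2}.
\end{equation}
The integral of $G_0$ over the plane is one. That of $G_1$ is the parity $\Pi_0=\int g^*(x,y)g(-x,y)\,dx\,dy$ of the packet about the line $x=x_0$. We show that the pattern converges in $L^1(d\vartheta)$ to
\begin{gather}
I(\vartheta)=\frac2\pi\cos^2\vartheta\int_{\mathbb{R}^2}dp\,dq\sum_\pm\varrho_\pm\,[1\pm\cos(kd\sin\vartheta)],
\label{rectI}\\
\varrho_\pm=G_0\,\overline{W_\pm}-G_1\,\overline{W_\pm\cos(2\pi m\xi_0)}.
\label{rect}
\end{gather}
The bar is the mean over the integers $m$, with $\varphi=\pi m\xi_c$ and with $p$ and $q$ held fixed elsewhere. The visibility of this pattern is given by \refeq{V} with $\rho_\pm=\int\varrho_\pm\,dp\,dq$.

For the proof we write the weights as
\begin{equation}
|c_{mn}|^2=\frac{1}{4A}\Big|\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,
e^{-i\epsilon px_0-i\epsilon'qy_0}\,\hat g(\epsilon p,\epsilon'q)\Big|^2 .
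\label{weights}
\end{equation}
Let $Z(p,q)$ be continuous with compact support in the open first quadrant. The sum $(\pi^2/A)\sum_{m,n}Z\,e^{2\pi i(m\xi+n\xi')}$ tends to $\int Z\,dp\,dq$ if $\xi$ and $\xi'$ are both integers. Otherwise it tends to zero, by summation by parts for smooth $Z$ and by uniform approximation in general.

Insert into \refeq{equal} a continuous cutoff of compact support that avoids the lines $q=0$ and $\sin pd=0$. On its support $W_\pm$ is, by \refeq{poisson}, a uniformly convergent Fourier series in $\varphi$ with continuous coefficients, so the preceding rule applies term by term. In \refeq{weights}, products of terms with different $\epsilon'$ carry the factor $e^{\pm2\pi iny_0/L_y}$ and drop out. The diagonal products give the term with $G_0$. The remaining products carry $e^{\pm2\pi im\xi_0}$. Their sine part has mean zero, because $W_\pm$ is even in $\varphi$, and their cosine part gives the term with $G_1$.

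Finally, the same computation with $W_\pm$ replaced by one shows that the total weight retained by the cutoff tends to the corresponding integral of $G_0$. This can be made arbitrarily close to one. Since the pattern of each mode has integral at most one, the cutoff can be removed, and Eqs.~(\ref{rectI}) and (\ref{rect}) follow.

For irrational $\xi_c$, the means in \refeq{rect} are Fourier coefficients of $W_\pm$. The second mean vanishes unless
\begin{equation}
\xi_0\equiv\pm j\xi_c\pmod 1
\label{lines}
\end{equation}
for some integer $j\ge1$, which is then unique, and in that case it is the coefficient of $e^{2ij\varphi}$. Multiplying \refeq{poisson} by $\sin^2\varphi$ and by $\cos^2\varphi$ yields
\begin{equation}
\begin{split}
\varrho_+&=\frac{\cos^2\delta}{a_+(a_++a_-)}\left[G_0+G_1\frac{a_-\,\zeta^{j-1}}{a_++a_-}\right],\\
\varrho_-&=\frac{\sin^2\delta}{a_-(a_++a_-)}\left[G_0-G_1\frac{a_+\,\zeta^{j-1}}{a_++a_-}\right].
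\end{split}
\label{closed}
\end{equation}
The terms with $G_1$ are absent if \refeq{lines} has no solution. For rational $\xi_c$ the means reduce to finite sums. Centered slits, as used in Ref.~\cite{Bittner}, have $\varphi=\pi m/2$ and give
\begin{equation}
\varrho_+=\frac{\cos^2\delta}{2a_+^2}(G_0+G_1),\qquad
\varrho_-=\frac{\sin^2\delta}{2a_-^2}(G_0-G_1),
\label{centered}
\end{equation}
where $G_1$ is present only for $\xi_0=1/2$.

We now discuss \refeq{closed}. Without absorption and for $kd\gg1$, where $\mu$ is negligible, it reduces to
\begin{equation}
V=\int dp\,dq\left[G_0\,\zeta+G_1\frac{|\sin pd|}{1+|\sin pd|}\,\zeta^{j-1}\right],\qquad
\zeta=\frac{\cos pd}{1+|\sin pd|}.
\label{lossless}
\end{equation}
The first term depends on the direction of the packet and the second, in addition, on its position.

Consider first a packet that is much wider than $d$ and is not launched on one of the lines (\ref{lines}). Then $G_0$ is concentrated at $p=k_x$, and
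\begin{equation}
V=\frac{\cos k_xd}{1+|\sin k_xd|}.
\label{direction}
\end{equation}
Full contrast occurs only for the directions with $k_xd\in\pi\mathbb{Z}$, and $|V|$ has a cusp at each of them. The correlation formula of Ref.~\cite{Casati}, which is the limit $\eta\to\infty$, gives $\cos k_xd$ instead. At $k_xd=\pi/4$ the two values are $0.41$ and $0.71$. The difference is larger still for centered slits and a packet launched off the axis. There \refeq{centered} again gives $\cos k_xd$ for $\eta\to\infty$, but $V=-\mu\simeq0$ for $\eta=0$. A lossless regular billiard can thus lose its fringes because its slits are placed symmetrically.

Consider next a source that is small compared with $d$, that is, let $d\to\infty$ at fixed $g$. By the Riemann-Lebesgue lemma, the periodic functions of $pd$ in \refeq{lossless} are replaced by their means. The first term then vanishes. Fringes survive only on the lines (\ref{lines}), where
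\begin{equation}
V=\Pi_0V_j,\qquad V_j=\frac1\pi\int_0^\pi\frac{\sin\theta\,\cos^{j-1}\theta}{(1+\sin\theta)^j}\,d\theta .
\end{equation}
This is zero for even $j$. The integrals of $(1+\sin\theta)^{-1}$ and $(1+\sin\theta)^{-2}$ over $(0,\pi)$ are $2$ and $4/3$, so that
\begin{equation}
V_1=1-\frac2\pi\approx0.363,\qquad V_3=\frac{10}{3\pi}-1\approx0.061 .
\end{equation}
An isotropic source has $G_1=G_0$ and $\Pi_0=1$. Placed on the bisector of the slits ($j=1$), it gives the visibility $1-2/\pi$ even when the slits are far from the center of the wall.

These fringes persist for every strength of absorption. In \refeq{closed} with $\mu=0$, the part of $\varrho_+-\varrho_-$ proportional to $G_0$ is odd under $\delta\to\pi/2-\delta$ and has mean zero, while the part proportional to $G_1$ is positive for $j=1$. For smooth $g$ and $\eta\to\infty$, the square brackets tend to $3G_0/2$ and $G_0/2$, and $V\to1/2$. This value has a simple interpretation. Half of the mirror images of the source lie at $x_c+2mL_x$, and they form a set that is symmetric about the bisector although the billiard is not. Symmetry of the setup is therefore not necessary for time-averaged fringes from an omnidirectional source, contrary to the conclusion of Ref.~\cite{Bittner}.

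\section{\label{conclusions}Conclusions}

The time-integrated pattern behind two narrow slits is given by \refeq{main}, in which each mode is weighted by its lifetime. The correlation formula used so far is its limit for strong absorption.

For chaotic billiards the random-wave model then predicts an exact cancellation of the fringes in place of the law $J_0(kd)$. The cancellation results from a reversal of the contrast during the decay, and it is lifted by absorption. For large rectangles, Eqs.~(\ref{rect})--(\ref{centered}) give the pattern for every packet, slit position and absorption strength. They identify the directions and the launch lines for which fringes appear, which answers the question of Ref.~\cite{Bittner} for narrow slits.

Sections~\ref{pattern} and \ref{packets} concern isolated resonances and a two-dimensional exterior. The existing microwave data were taken with slits of about half a wavelength or more, radiating into three-dimensional space, and do not provide a quantitative test. Suitable tests would use a cavity of high quality factor that radiates between parallel plates. In a chaotic cavity with $d$ near half a wavelength, \refeq{Vt} predicts a visibility that changes from $+0.18$ toward $-0.18$ in the course of time. In a rectangle with displaced slits, a single antenna on their bisector should give fringes that survive the time average.

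\end{document}
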